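\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Bu}{\overline{B}}
\newcommand{\Bl}{\underline{B}}
\newcommand{\fu}{\overline{f}}
\newcommand{\fl}{\underline{f}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Slowly Varying Tails from a Balance Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ have the stationary law of a Markov chain obtained by iterating i.i.d.\ random
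Lipschitz maps close to $t\mapsto At+B$. A theorem of Dyszewski expresses the tail of $R$
through the integrated tail of $\log(A\vee B)$, provided the latter is subexponential.
We give a short proof in which the upper and lower bounds, with all the exact constants,
come from one stationarity identity and Fatou's lemma. No theorem on maxima of random walks
is used, and the moment condition of order $1+\gamma$ is not needed. We also correct one
hypothesis in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Psi=\Psi_0,\Psi_1,\Psi_2,\ldots$ be i.i.d.\ random Lipschitz maps of the real line,
and let $R_0$ be independent of them. If the maps contract on average, the Markov chain
\begin{equation}\label{chain}
   R_{n+1}=\Psi_{n+1}(R_n),\qquad n\ge0,
\end{equation}
converges in law, under a logarithmic moment condition, to the solution of
\begin{equation}\label{fixed}
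   R\stackrel{d}{=}\Psi(R),\qquad R\text{ independent of }\Psi .
\end{equation}
The model case is the random difference equation, where $\Psi(t)=At+B$ and $R$ is a
perpetuity.

The decay of $\PP[R>x]$ depends on the input. Power tails can be produced by products of the
multipliers $A$ (Kesten \cite{Kesten}, Goldie \cite{Goldie}), or inherited from $B$
(Grincevi\v{c}ius \cite{Grin}, Grey \cite{Grey}). Dyszewski \cite[Theorem 3.1]{Dysz} treated
much heavier input, for which $\log(A\vee B)$ has a subexponential integrated tail. For maps
close to $t\mapsto At+B$ he bounded $\PP[R>x]$ on both sides by multiples of
\[
   \int_{\log x}^\infty\PP[\log(A\vee B)>y]\ud y,
\]
and he found the exact constant in three cases. His upper bound compares a perpetuity with its
largest term, by counting the terms of each order of magnitude, and then applies a theorem of
Palmowski and Zwart \cite{PZ} on perturbed random walks. The lower bound and the constants
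require three families of disjoint events describing trajectories with one big jump.

The simplest earlier argument known to us is due to Korshunov \cite{Kor16,Kor20}. It concerns
affine maps, and it already removes the moment condition of order $1+\gamma$ assumed in
\cite{Dysz}. For positive coefficients, $\log(1+R_n)$ is dominated by a Lindley recursion, to
which Veraverbeke's theorem \cite{Ver} is applied, and the lower bound is again a sum over
trajectories with one big jump. For signed $B$ this majorant need not give the right constant,
and \cite{Kor20} handles that case separately, assuming $A$ and $B$ independent. Both approaches
thus import a substantial special case of the result. Indeed, Veraverbeke's theorem is the case
$\Psi(t)=(At)\vee1$; direct proofs of it can be found in \cite{Zach,DW}.

This paper proves Dyszewski's theorem, for general Lipschitz maps and with all its cases,
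starting from the definition of subexponentiality. The tail estimates involve only one step of
the chain. They rest on the identity
\begin{equation}\label{balance}
   \EE\big[(\log^+\Psi(R)-x)^+-(\log^+R-x)^+\big]=0,
\end{equation}
where $\log^+t=\log(t\vee1)$ for $t\in\RR$. This reduces the problem to the tail of $\Psi(t)$
for a fixed number $t$, after which each case of the theorem takes one elementary inequality.

Several ingredients have precedents. A truncated form of \eqref{balance} for the Lindley
recursion gives the lower bound for the maximum of a random walk in Foss, Korshunov and Zachary
\cite[Theorem 5.1]{FKZ}. Viewing $\log R_n$ as a chain whose jumps from high levels are close
to $\log A$ is the approach of \cite{Goldie,Kor16,Kor20}. Constants obtained by averaging
one-step tails over the stationary law appear in Borovkov and Korshunov \cite{BK}, for chains
converging in total variation, and in Damek and Dyszewski \cite{DD}, for regularly varying
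input. What we add is a way to get the sharp upper bound from \eqref{balance} as well, namely
inequality \eqref{key} below.

Section 2 contains the one lemma on subexponential distributions that we need. Section 3 states
the theorem, explains a necessary correction to its hypotheses and outlines the argument.
Section 4 contains the proof. Unless stated otherwise, asymptotic relations refer to
$x\to\infty$, and $a(x)\sim b(x)$ means $a(x)=(1+o(1))b(x)$.

\section{Subexponential Distributions}

For a distribution $F$ on $\RR_+=[0,\infty)$ write $\Fbar(x)=F((x,\infty))$, so that
$\Fbar(x)=1$ for $x<0$. If $G$ is another distribution on $\RR_+$, then
\begin{equation}\label{conv}
   \overline{F*G}(x)=\Fbar(x)+\int_{[0,x]}\Gbar(x-y)\,F(\mathrm{d}y),\qquad x\ge0 .
\end{equation}

\begin{df}
A distribution $F$ on $\RR_+$ is \emph{subexponential} if $\Fbar$ is everywhere positive,
$\Fbar(x+y)\sim\Fbar(x)$ for each $y\in\RR$, and $\overline{F*F}(x)\sim2\Fbar(x)$.
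\end{df}

By \eqref{conv}, the last requirement says that
\begin{equation}\label{J}
   J(x):=\int_{[0,x]}\Fbar(x-y)\,F(\mathrm{d}y)\sim\Fbar(x).
\end{equation}
The next lemma uses standard arguments. Its first half follows the usual proof of Kesten's
bound for convolution powers, see \cite[Chapter 3]{FKZ}.

\begin{lem}\label{LemSub}
Let $F$ and $G$ be distributions on $\RR_+$, with $F$ subexponential. Suppose that for some
$q\in(0,1)$ and $c\ge0$,
\[
   \Gbar(x+c)\le q\,\overline{F*G}(x)\qquad\text{for all }x\ge0 .
\]
Then
\[
   \ell:=\limsup_{x\to\infty}\frac{\Gbar(x)}{\Fbar(x)}<\infty
   \qquad\text{and}\qquad
   \limsup_{x\to\infty}\frac{\overline{F*G}(x)}{\Fbar(x)}\le1+\ell .
\]
\end{lem}

\begin{proof}
Put $K(z)=\sup_{0\le x\le z}\Gbar(x)/\Fbar(x)\le1/\Fbar(z)<\infty$ and fix $r\in(q,1)$.
By \eqref{conv} and \eqref{J} there is $x_0\ge0$ such that
\[
   \frac{\Gbar(x+c)}{\Fbar(x+c)}\le q\,\frac{\Fbar(x)+K(x)J(x)}{\Fbar(x+c)}\le r\,(1+K(x))
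   \qquad\text{for }x\ge x_0 .
\]
Hence $K(z)\le K(x_0+c)+r(1+K(z))$ for every $z\ge0$. So $K$ is bounded and $\ell<\infty$.

Given $a>\ell$, choose $b$ such that $\Gbar(u)\le a\Fbar(u)+\ind_{\{u<b\}}$ for $u\ge0$. Then
\eqref{conv} gives $\overline{F*G}(x)\le\Fbar(x-b)+aJ(x)\sim(1+a)\Fbar(x)$. Let
$a\downarrow\ell$.
\end{proof}

\section{Main Result}

\subsection{Statement}
Let $(\Psi_n,A_n,B_n,D_n)$, $n\ge0$, be i.i.d., and omit the index when $n=0$. We assume that
almost surely
\begin{equation}\label{envelope}
   At+B-D\le\Psi(t)\le At^++B^++D\qquad\text{for all }t\in\RR,
\end{equation}
and, with $\Lip(\Psi)$ denoting the Lipschitz constant, that
\begin{equation}\label{standing}
\begin{gathered}
   A,D\ge0\ \text{a.s.},\qquad \EE[\log A]>-\infty,\\
   \EE[\log\Lip(\Psi)]<0,\qquad \EE[\log^+|B\pm D|]<\infty .
\end{gathered}
\end{equation}
Set
\[
   \mu=-\EE[\log A],\qquad \Bl=B-D,\qquad \Bu=B^++D .
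\]
By \eqref{envelope}, $\Psi(t)/t\to A$ as $t\to\infty$. Thus $0<A\le\Lip(\Psi)$ a.s.\ and
$0<\mu<\infty$. The tail conditions are
\begin{equation}\label{tail}
\begin{gathered}
   \PP[A\vee\Bl>x]\sim\PP[A\vee B>x]\sim\PP[A\vee\Bu>x],\\
   \PP[A>x,\ \Bl\le-x]=o(\PP[A\vee B>x]).
\end{gathered}
\end{equation}
Finally, let $F_I$ be the distribution on $\RR_+$ with tail
\[
   \Fbar_I(x)=1\wedge\int_x^\infty\PP[\log(A\vee B)>y]\ud y,\qquad x\ge0 .
\]

\begin{thm}[Dyszewski]\label{Main}
Suppose that \eqref{envelope}, \eqref{standing} and \eqref{tail} hold and that $F_I$ is
subexponential. Then \eqref{fixed} has exactly one solution $R$ in law, the chain \eqref{chain}
converges to it in distribution, and
\begin{equation}\label{bounds}
   \frac{\PP[R>0]}{\mu}\le\liminf_{x\to\infty}\frac{\PP[R>x]}{\Fbar_I(\log x)}
   \le\limsup_{x\to\infty}\frac{\PP[R>x]}{\Fbar_I(\log x)}\le\frac1\mu .
\end{equation}
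In addition:
\begin{itemize}
\item[(a)] if $B-D>0$ a.s., then
\[
   \PP[R>x]\sim\frac1\mu\int_{\log x}^\infty\PP[\log(A\vee B)>y]\ud y;
\]
\item[(b)] if $\PP[A>x]=o(\PP[B>x])$, then
\[
   \PP[R>x]\sim\frac1\mu\int_{\log x}^\infty\PP[\log^+B>y]\ud y;
\]
\item[(c)] if $\PP[B>x]=o(\PP[A>x])$, then
\[
   \PP[R>x]\sim\frac{\PP[R>0]}\mu\int_{\log x}^\infty\PP[\log A>y]\ud y .
\]
\end{itemize}
\end{thm}

\begin{rem}\label{RemHyp}
The conclusions are those of \cite[Theorem 3.1]{Dysz}. The hypotheses differ in two places from
those printed in the arXiv version of that paper.

First, we do not assume that $\EE[(\log^+(A\vee B))^{1+\gamma}]<\infty$ for some $\gamma>0$.

Second, the printed tail condition has $B+D$ where \eqref{tail} has $\Bu=B^++D$. The proof in
\cite{Dysz} uses the version with $\Bu$, which is asserted at the beginning of Section 4 there
to follow from the printed one. Since $\Bu=(B+D)\vee D$, the two versions agree if $B\ge0$, as
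in case (a), or if $\PP[D>x]=o(\PP[A\vee B>x])$, for instance if $D=0$. In general they do not
agree, and Example~\ref{ExCounter} shows that the upper bound in \eqref{bounds} is false under
the printed condition. We have therefore stated the condition that the original proof uses.
Our proofs of existence and of all the lower bounds do not involve the tail of $A\vee\Bu$, so
those assertions hold under the printed condition too.
\end{rem}

We derive the theorem from a statement which transfers tail estimates from $\Psi(t)$ to $R$.
For $x\ge0$ and $t\in\RR$ let
\[
   h_x(t)=\EE\big[(\log^+\Psi(t)-x)^+\big]=\int_x^\infty\PP[\Psi(t)>e^y]\ud y .
\]

\begin{prop}\label{Transfer}
Assume \eqref{envelope} and \eqref{standing}, and let $R$ solve \eqref{fixed}. Let $F$ be a
subexponential distribution on $\RR_+$ such that
\begin{equation}\label{bigO}
   \int_x^\infty\PP[A\vee\Bu>e^y]\ud y=O(\Fbar(x)),
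\end{equation}
and put
\[
   \fl(t)=\liminf_{x\to\infty}\frac{h_x(t)}{\Fbar(x)},\qquad
   \fu(t)=\limsup_{x\to\infty}\frac{h_x(t)}{\Fbar(x)} .
\]
Then
\[
   \frac{\EE[\fl(R)]}{\mu}\le\liminf_{x\to\infty}\frac{\PP[R>e^x]}{\Fbar(x)}
   \le\limsup_{x\to\infty}\frac{\PP[R>e^x]}{\Fbar(x)}\le\frac{\EE[\fu(R)]}{\mu}.
\]
The first inequality does not require \eqref{bigO}.
\end{prop}

The functions $\fl$ and $\fu$ are measurable, since by right-continuity in $x$ the limits may be
taken along the rationals.

\subsection{Random Difference Equation}
We give two examples with affine $\Psi$. Neither is used in the proof. The first justifies the
correction made in Remark~\ref{RemHyp}.

\begin{ex}\label{ExCounter}
Let $A$ and $D$ be independent, with
\[
   \PP[\log A>y]=(y+2)^{-3}\quad(y\ge-1),\qquad \PP[\log D>y]=y^{-3/2}\quad(y\ge1).
\]
Take $B=-D$ and $\Psi(t)=At+D$. Then \eqref{envelope} and \eqref{standing} hold, with $\mu=1/2$.
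Moreover $A\vee(B\pm D)=A\vee B=A$, the variable $\log^+A$ has a finite second moment, and
\[
   \PP[A>x,\ B-D\le-x]=\PP[A>x]\,\PP[2D\ge x]=o(\PP[A>x]).
\]
The tail $\Fbar_I(x)=\frac12(x+2)^{-2}$ is regularly varying, so $F_I$ is subexponential. All
the printed hypotheses are thus satisfied. However, $R\ge0$, and so
$\PP[R>x]\ge\PP[D>x]=(\log x)^{-3/2}$ for $x\ge e$. This is not $O(\Fbar_I(\log x))$.
\end{ex}

The second example shows that Proposition~\ref{Transfer} also applies without \eqref{tail}.

\begin{ex}
Let $\Psi(t)=A(t+\eta)$, where $A>0$, $0<\mu<\infty$, and $\eta$ is bounded and independent
of $A$. Here $B=A\eta$ and $D=0$. Suppose that
$\Fbar(x)=1\wedge\int_x^\infty\PP[\log A>y]\ud y$ is a subexponential tail. Then \eqref{bigO}
holds, and for fixed $t$ and large $x$,
\[
   h_x(t)=\EE\big[\Fbar(x-\log(t+\eta));\ t+\eta>0\big].
\]
Bounded convergence gives $\fl(t)=\fu(t)=\PP[t+\eta>0]=\PP[\Psi(t)>0]$. Therefore
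\[
   \PP[R>x]\sim\mu^{-1}\,\PP[R>0]\,\Fbar(\log x).
\]
The lower bound for this model is noted in \cite[Section 4]{Kor20}, together with the
observation that the Lindley majorant does not yield a matching upper bound.
\end{ex}

\subsection{Idea of the proof}
Follow the excess of $\log^+R_n$ over a high level $x$. When the chain is far above the level,
the excess loses about $\mu$ per step on average. When the chain is at a point $t\le e^x$, the
excess gains $h_x(t)$ on average. In equilibrium the losses equal the gains, which suggests
\[
   \mu\,\PP[R>e^x]\approx\EE[h_x(R);\ R\le e^x].
\]
Fatou's lemma turns this into the lower bound. For the upper bound we subtract the mean change
of the excess from its majorant $C\Fbar(x-\log^+R)$. The difference is nonnegative, so we may
discard the states just above the level and apply Fatou's lemma again. The mean of the majorant
is a convolution tail, which Lemma~\ref{LemSub} controls, and the constant $C$ cancels at the
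end.

\section{Proof}

Throughout this section \eqref{envelope} and \eqref{standing} are in force. Since
$|B|+D=|B+D|\vee|B-D|$, the variables $\log^+|\Bl|$, $\log^+\Bu$ and $\log^+|\Psi(0)|$ are
integrable, and so is
\[
   V=\log^+\big(2(A\vee\Bu)\big).
\]
Let $\xi(t)=\log^+\Psi(t)-\log^+t$ be the jump from $t$ on the logarithmic scale. By
\eqref{envelope} we have $\Psi(t)\le2(A\vee\Bu)(t\vee1)$ and $At\le(\Psi(t)\vee1)(1+|\Bl|)$.
Hence
\begin{equation}\label{jump}
   \xi(t)\le V\quad(t\in\RR),\qquad \xi(t)\ge\log A-\log(1+|\Bl|)\quad(t\ge1).
\end{equation}
The mean change of the excess over a level $x\ge0$ is
\[
   g_x(t)=h_x(t)-(\log^+t-x)^+ .
\]
Note that $g_x(t)=h_x(t)$ for $t\le e^x$.

\begin{lem}\label{LemDrift}
The functions $g_x$, $x\ge0$, have the following properties.
\begin{itemize}
\item[(i)] If $R$ solves \eqref{fixed}, then $g_x(R)$ is integrable and $\EE[g_x(R)]=0$.
\item[(ii)] For every $\varepsilon>0$ there is $c>0$ such that
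\begin{align*}
   g_x(t)&\ge-\mu-\varepsilon\qquad\text{if $x\ge c$ and $t>e^x$},\\
   g_x(t)&\le-\mu+\varepsilon\qquad\text{if $x\ge0$ and $t>e^{x+c}$}.
\end{align*}
\item[(iii)] If $F$ is subexponential and satisfies \eqref{bigO}, then there is $C>0$ such that
$g_x(t)\le C\Fbar(x-\log^+t)$ for all $x\ge0$ and $t\in\RR$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The variables $U=(\log^+R-x)^+$ and $U'=(\log^+\Psi(R)-x)^+$ need not be integrable, but
they have the same law. Hence $\PP[U\le y<U']=\PP[U'\le y<U]$ for every $y$, and integration
over $y$ gives
\[
   \EE[(U'-U)^+]=\EE[(U-U')^+].
\]
By \eqref{jump} the left side is at most $\EE[V]<\infty$. So $U'-U$ is integrable with mean
zero, which is \eqref{balance}. Its conditional expectation given $R$ is $g_x(R)$.

(ii) For $t>e^x$ we have
\[
   g_x(t)=\EE[\xi(t)\vee(x-\log t)]\ge\EE[\xi(t)].
\]
Since $\Psi(t)/t\to A>0$, we have $\xi(t)\to\log A$ a.s.\ as $t\to\infty$. By \eqref{jump} and
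dominated convergence, both $\EE[\xi(t)]$ and $\EE[\xi(t)\vee(-s)]$ tend to $-\mu$ as
$t,s\to\infty$. Choose $c$ so that both are within $\varepsilon$ of $-\mu$ whenever $t>e^c$ and
$s>c$.

(iii) By \eqref{bigO}, $\EE[(V-z)^+]=O(\Fbar(z-\log2))=O(\Fbar(z))$ as $z\to\infty$. As $\Fbar$
is positive and monotone, there is $C>0$ with $\EE[(V-z)^+]\le C\Fbar(z)$ for all $z\ge0$. In
particular $\EE[V]\le C$. Now put $z=x-\log^+t$ and use $\xi(t)\le V$. If $z\ge0$, then
$g_x(t)\le\EE[(V-z)^+]\le C\Fbar(z)$. If $z<0$, then $g_x(t)\le\EE[V]\le C=C\Fbar(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Transfer}]
Let $G$ be the law of $X=\log^+R$, so that $\Gbar(x)=\PP[R>e^x]$ for $x\ge0$. Fix
$\varepsilon\in(0,\mu)$ and take $c$ from Lemma~\ref{LemDrift}(ii).
\medskip

\textit{Step 1: Lower bound.}
For $x\ge c$, parts (i) and (ii) of Lemma~\ref{LemDrift} give
\[
   \EE[h_x(R);\ X\le x]=-\EE[g_x(R);\ X>x]\le(\mu+\varepsilon)\Gbar(x).
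\]
Divide by $\Fbar(x)$ and apply Fatou's lemma to get
\[
   \EE[\fl(R)]\le(\mu+\varepsilon)\liminf_{x\to\infty}\frac{\Gbar(x)}{\Fbar(x)} .
\]
Then let $\varepsilon\downarrow0$.
\medskip

\textit{Step 2: Upper bound.}
Take $C$ from Lemma~\ref{LemDrift}(iii) and put
\[
   Z_x=C\Fbar(x-X)-g_x(R).
\]
This variable is nonnegative by (iii), has mean $C\,\overline{F*G}(x)$ by (i), and is at least
$C+\mu-\varepsilon$ on $\{X>x+c\}$ by (ii). Therefore, for all $x\ge0$,
\begin{equation}\label{key}
   (C+\mu-\varepsilon)\,\Gbar(x+c)+\EE[Z_x;\ X\le x]\le C\,\overline{F*G}(x).
\end{equation}
Dropping the second term, we see that Lemma~\ref{LemSub} applies with
$q=C/(C+\mu-\varepsilon)$. Thus $\ell=\limsup\Gbar(x)/\Fbar(x)$ is finite, and the right side
of \eqref{key} is at most $C(1+\ell+o(1))\Fbar(x)$.

Now keep the second term. At each sample point we have $X\le x$ for all large $x$, and
$\Fbar(x-X)\sim\Fbar(x)$. Hence
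\[
   \liminf_{x\to\infty}\frac{Z_x\ind_{\{X\le x\}}}{\Fbar(x)}=C-\fu(R).
\]
Divide \eqref{key} by $\Fbar(x)\sim\Fbar(x+c)$ and take the upper limit, using Fatou's lemma
for the second term. This gives
\[
   (C+\mu-\varepsilon)\,\ell+C-\EE[\fu(R)]\le C(1+\ell),
\]
that is, $(\mu-\varepsilon)\ell\le\EE[\fu(R)]$. Let $\varepsilon\downarrow0$.
\end{proof}

It remains to construct $R$ and to evaluate $\fl$ and $\fu$.

\begin{proof}[Proof of Theorem \ref{Main}]
\textit{Step 1: The stationary law.}
We use the classical backward iteration, see \cite{DF}. Let
$\Psi_{1:n}=\Psi_1\circ\dots\circ\Psi_n$ and $L_n=\prod_{j=1}^n\Lip(\Psi_j)$. Almost surely,
$L_n$ decays exponentially by the law of large numbers, and $\log^+|\Psi_n(0)|=o(n)$ by the
Borel--Cantelli lemma. Since
\[
   |\Psi_{1:n+1}(0)-\Psi_{1:n}(0)|\le L_n|\Psi_{n+1}(0)|,
\]
the limit $R=\lim_n\Psi_{1:n}(0)$ exists a.s. It solves \eqref{fixed} because $\Psi_0$ is
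continuous. Moreover $R_n\stackrel{d}{=}\Psi_{1:n}(R_0)$ and
$|\Psi_{1:n}(R_0)-\Psi_{1:n}(0)|\le L_n|R_0|\to0$, so $R_n$ converges in law to $R$ for every
$R_0$. Starting the chain from any solution of \eqref{fixed} proves uniqueness.
\medskip

\textit{Step 2: The upper bound.}
Write $T(u)=\PP[A\vee B>u]$. For fixed $k>0$ and large $x$ we have
$\int_x^\infty T(ke^y)\ud y=\Fbar_I(x+\log k)\sim\Fbar_I(x)$. Consequently, if
$p(u)=(a+o(1))T(u)$ as $u\to\infty$, with $a\ge0$, then
\begin{equation}\label{integrate}
   \int_x^\infty p(ke^y)\ud y=(a+o(1))\Fbar_I(x).
\end{equation}
In particular \eqref{tail} implies \eqref{bigO} with $F=F_I$, and from now on we apply
Proposition~\ref{Transfer} with this $F$. Each inequality below holds for all $u>0$. We put
$u=e^y$ and integrate it over $y>x$ term by term, using \eqref{tail} and \eqref{integrate}.

For every $t$, \eqref{envelope} gives
\[
   \PP[\Psi(t)>u]\le\PP\big[A\vee\Bu>u/(1+t^+)\big].
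\]
Hence $\fu\le1$, which proves the upper bound in \eqref{bounds}.
\medskip

\textit{Step 3: The lower bound and case \textup{(a)}.}
Let $t>0$ and $k=1+2/t$. If $\Bl>ku$, or if $A>ku$ and $\Bl>-u$, then $At+\Bl>u$. Thus
\[
   \PP[\Psi(t)>u]\ge\PP[A\vee\Bl>ku]-\PP[A>u,\ \Bl\le-u].
\]
Hence $\fl(t)\ge1$ for $t>0$, which proves the lower bound in \eqref{bounds}.

If $\Bl>0$ a.s., then each $\Psi_n$ maps $[0,\infty)$ into $(0,\infty)$. So $R\ge0$ by Step 1,
and then $R>0$ a.s.\ by \eqref{fixed}. Now (a) follows from \eqref{bounds}.
\medskip

\textit{Step 4: Case \textup{(b)}.}
Here $\PP[A>u]=o(T(u))$ and $\PP[B>u]\sim T(u)$. For any $t\in\RR$, if $A\le u$ and
$\Bl>(1+|t|)u$, then $At+\Bl>u$. Thus
\[
   \PP[\Psi(t)>u]\ge\PP\big[A\vee\Bl>(1+|t|)u\big]-\PP[A>u].
\]
Hence $\fl=\fu=1$ on $\RR$, and (b) follows.
\medskip

\textit{Step 5: Case \textup{(c)}.}
Here $\PP[B>u]=o(T(u))$ and $\PP[A>u]\sim T(u)$. Let $t\le0$, so that $\Psi(t)\le\Bu$. If
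$\Bu>3u$ and $B\le u$, then $D>2u$ and $\Bl<-u$. Thus
\[
   \PP[\Psi(t)>3u]\le\PP[B>u]+\PP[A>u,\ \Bl\le-u]+\PP[A\le u<\Bu].
\]
The last term equals $\PP[A\vee\Bu>u]-\PP[A>u]$, so all three terms are $o(T(u))$. Hence
$\fu(t)=0$ for $t\le0$. Together with Steps 2 and 3 this gives $\fl=\fu=\ind_{(0,\infty)}$, and
(c) follows.
\end{proof}

\end{document}
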